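\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp criteria for nonlocal elliptic inequalities]{A short proof of the sharp criteria for nonlocal elliptic inequalities on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a Radon measure on a complete non-compact Riemannian manifold with volume doubling and the Poincar\'e inequality, and let $0<\alpha<1<q$. Gu, Huang and Sun characterized the existence of positive solutions to the integral form of
\[
(-\Delta)^{\alpha}u\ge u^q\sigma
\]
by two growth conditions. We give a short proof of their theorem, and of its version for quasi-metric kernels. Both conditions are obtained by bounding the measure of the sublevel sets of a solution and integrating once. No iteration, weighted norm inequality or duality is used.
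\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is a complete connected non-compact Riemannian manifold with geodesic distance $d$, Riemannian measure $\mu$ and heat kernel $p_t(x,y)$. We fix $\alpha\in(0,1)$, $q>1$ and a Radon measure $\sigma$ on $M$. The integral form of $(-\Delta)^{\alpha}u\ge u^q\sigma$ is
\begin{equation}\label{ineq}
u(x)\ge\int_M G(x,y)u^q(y)\,d\sigma(y),
\end{equation}
where $G$ is the Green kernel of $(-\Delta)^\alpha$, that is,
\begin{equation}\label{green}
G(x,y)=G^{(\alpha)}(x,y)=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}p_s(x,y)\,ds .
\end{equation}

\begin{definition}
A \emph{positive solution} to \eqref{ineq} is a function $u$, lower semi-continuous after modification on a $\sigma$-null set, such that $0<u(x)<\infty$ and \eqref{ineq} hold for $\sigma$-a.e.\ $x$.
\end{definition}

We write $f\lesssim h$ if $f\le Ch$ with $C$ independent of the variables, and $f\asymp h$ if also $h\lesssim f$. The symbols $\wedge$ and $\vee$ denote minimum and maximum. Let $B(x,r)$ be the open geodesic ball and $V(x,r)=\mu(B(x,r))$. The geometric hypotheses are volume doubling,
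\begin{equation}\tag{VD}\label{VD}
V(x,2r)\lesssim V(x,r),\qquad x\in M,\ r>0,
\end{equation}
and the Poincar\'e inequality,
\begin{equation}\tag{PI}\label{PI}
\int_B|f-f_B|^2\,d\mu\lesssim r^2\int_B|\nabla f|^2\,d\mu,\qquad B=B(x,r),\ f\in C^1(B),
\end{equation}
where $f_B$ is the $\mu$-average of $f$ over $B$. For $x\in M$ and $r\ge0$, put
\[
R_x(r)=\int_r^\infty\frac{t^{2\alpha-1}}{V(x,t)}\,dt .
\]

Our purpose is to give a simple proof of the following result of Gu, Huang and Sun \cite[Theorem 1.3]{GHS}.

\begin{theorem}\label{thm-main}
Suppose that \eqref{VD} and \eqref{PI} hold, and that $R_{x_0}(1)<\infty$ for some $x_0\in M$. Then \eqref{ineq} has a positive solution if and only if, for some $o\in M$ and $r_0>0$,
\begin{equation}\label{cond1}
\int_{r_0}^\infty R_o(r)^{q-1}\,\frac{\sigma(B(o,r))}{V(o,r)}\,r^{2\alpha-1}\,dr<\infty
\end{equation}
and
\begin{equation}\label{cond2}
\sup_{x\in M,\ r>r_0}R_o(r)^{q-1}\int_0^\infty\frac{\sigma(B(x,s)\cap B(o,r))}{V(x,s)}\,s^{2\alpha-1}\,ds<\infty .
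\end{equation}
In that case both conditions hold for every $o$ and $r_0$, and a small multiple of $R_o(d(o,\cdot)\vee r_0)$ satisfies \eqref{ineq} at every point.
\end{theorem}

When $\sigma=\mu$, one condition suffices \cite[Theorem 1.4]{GHS}.

\begin{corollary}\label{cor-mu}
In Theorem \ref{thm-main}, let $\sigma=\mu$. Then some lower semi-continuous $u:M\to(0,\infty)$ satisfies \eqref{ineq} everywhere if and only if, for some $o\in M$ and $r_0>0$,
\begin{equation}\label{cond-mu}
\int_{r_0}^\infty\frac{r^{2\alpha q-1}}{V(o,r)^{q-1}}\,dr<\infty .
\end{equation}
\end{corollary}

Let us recall the closest earlier work. Criteria of this kind for quasi-metric kernels originate with Kalton and Verbitsky \cite{KV}. Grigor'yan, Sun and Verbitsky \cite{GSV} treated the case $\alpha=1$ on manifolds, and \cite{GHS} follows their scheme. In both papers the difficult direction is necessity, which takes three steps:
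\begin{enumerate}
\item the nonlinear estimates of Grigor'yan and Verbitsky \cite{GV}, themselves proved by iteration, show that a truncated Green function is a solution up to a constant factor;
\item a weighted norm inequality and duality give the first condition;
\item a Moser type iteration gives the second condition.
\end{enumerate}
More recently, Gu, Hao, Huang and Sun \cite{GHHS} obtained analogues on weighted graphs. Cheng \cite{Cheng} proved that \eqref{cond-mu} is necessary when $\sigma=\mu$, without \eqref{VD} or \eqref{PI}, by nonlinear testing, duality and an extension to one more variable. We do not address that generality in $M$; our concern is the full criterion for arbitrary $\sigma$.

As in \cite{GSV,GHS}, we pass through a statement about kernels. A Borel function $G:M\times M\to(0,\infty]$ is called \emph{quasi-metric} if it is symmetric and, for some $\kappa\ge1$,
\begin{equation}\label{qm}
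G(x,y)\wedge G(x,z)\le\kappa\,G(y,z),\qquad x,y,z\in M .
\end{equation}

\begin{theorem}\label{thm-kernel}
Let $G$ be any quasi-metric kernel, let $o\in M$ and $b\in(0,\infty)$, and let $m:M\to(0,b]$ be lower semi-continuous with $m\asymp G(o,\cdot)\wedge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] Inequality \eqref{ineq} has a positive solution.
\item[(ii)] We have $\int_M m^q\,d\sigma<\infty$, and
\[
\int_{\{m>t\}}G(x,y)\,d\sigma(y)\lesssim t^{1-q},\qquad x\in M,\ 0<t<b .
\]
\item[(iii)] We have $\int_M G(x,y)m^q(y)\,d\sigma(y)\lesssim m(x)$ for all $x\in M$.
\end{enumerate}
\end{theorem}

The choice $m=G^{(\alpha)}(o,\cdot)\wedge b$ gives \cite[Theorems 1.8 and 1.9]{GHS}.

The simplification lies in (i)$\Rightarrow$(ii), where we omit all three steps above and work with the given solution $u$ and its measure $\omega=u^q\sigma$. In terms of $\omega$, inequality \eqref{ineq} is linear, and \eqref{qm} yields at once
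\[
\omega(\{u/m\le t\})\le\kappa t,\qquad \int_{\{u\le t\}}G(x,y)\,d\omega(y)\le\kappa t .
\]
Since $\sigma=u^{-q}\omega$, integrating these two bounds against $t^{-q-1}\,dt$ gives the two conditions in (ii).

Several ingredients have precedents. The second bound is an instance of the weak maximum principle, and we prove it by the classical nearest point argument (Ugaheri \cite{U}; for quasi-metric kernels, Quinn and Verbitsky \cite[Lemma 3.5]{QV}). The first bound is a form of the classical principle of positivity of mass. Truncated kernels are used in \cite{KV}, and the maximum principle is applied on sublevel sets of potentials, within the iteration, in \cite{GV}. The proof of sufficiency and the passage to volume conditions follow \cite{GSV,GHS}. What we add is the observation that the two bounds for $\omega$ already imply (ii). Everything is proved below, except the Gaussian heat kernel estimates.

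Section \ref{sec-green} estimates the Green kernel, and Section \ref{sec-tools} contains two elementary lemmas. Theorem \ref{thm-kernel} is proved in Section \ref{sec-kernel}, and Theorem \ref{thm-main} and its corollary in Section \ref{sec-main}.

\section{The Green kernel of the fractional Laplacian}\label{sec-green}

By the theorem of Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC}, conditions \eqref{VD} and \eqref{PI} imply that, for some $c_1,c_2>0$ and all $x,y\in M$, $t>0$,
\begin{equation}\label{LY}
\frac{e^{-c_1d(x,y)^2/t^2}}{V(x,t)}\lesssim p_{t^2}(x,y)\lesssim\frac{e^{-c_2d(x,y)^2/t^2}}{V(x,t)} .
\end{equation}
The following consequence is standard (cf.\ \cite[Section 2]{GHS}).

\begin{lemma}\label{lem-green}
Under \eqref{VD} and \eqref{PI}, the kernel \eqref{green} is quasi-metric, and
\begin{equation}\label{G-est}
G(x,y)\asymp R_x(d(x,y)),\qquad x,y\in M .
\end{equation}
\end{lemma}

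\begin{proof}
Let $r=d(x,y)$ and write
\[
G(x,y)=\frac2{\Gamma(\alpha)}\int_0^\infty t^{2\alpha-1}p_{t^2}(x,y)\,dt .
\]
By \eqref{LY}, the range $t\ge r$ contributes an amount comparable to $R_x(r)$. For $t<r$, condition \eqref{VD} gives $V(x,r)\lesssim(r/t)^NV(x,t)$ for some fixed $N$, so $p_{t^2}(x,y)\lesssim1/V(x,r)$ by \eqref{LY}. This range therefore contributes at most a constant times
\begin{equation}\label{R-low}
\frac{r^{2\alpha}}{V(x,r)}\lesssim\int_r^{2r}\frac{t^{2\alpha-1}}{V(x,t)}\,dt\le R_x(r).
\end{equation}
This proves \eqref{G-est}.

The kernel $G$ inherits symmetry, positivity and measurability from $p_t$. To check \eqref{qm}, let $r=d(x,y)\vee d(x,z)$. Then $d(y,z)\le2r$, and $B(y,2t)\subset B(x,3t)$ for $t>r$. By \eqref{G-est} and \eqref{VD},
\[
G(y,z)\gtrsim R_y(2r)=4^{\alpha}\int_r^\infty\frac{t^{2\alpha-1}}{V(y,2t)}\,dt\gtrsim R_x(r)\asymp G(x,y)\wedge G(x,z).\qedhere
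\]
\end{proof}

\section{Two elementary tools}\label{sec-tools}

In this section and the next, $G$ and $m$ are as in Theorem \ref{thm-kernel}. By \eqref{qm}, the inequalities
\begin{equation}\label{qm-m}
m(x)\wedge m(y)\le\kappa\,G(x,y),\qquad m(x)\wedge G(x,y)\le\kappa\,m(y)
\end{equation}
hold with $G(o,\cdot)\wedge1$ in place of $m$. They therefore hold for $m$ after $\kappa$ is enlarged, which we do once and for all.

\begin{lemma}\label{lem-key}
Let $\omega$ be a Borel measure, let $E\ne\emptyset$ be a Borel set, and suppose that $u(y)\ge\int_MG(y,z)\,d\omega(z)$ for all $y\in E$. Then, for all $x\in M$,
\begin{equation}\label{key-max}
\int_EG(x,z)\,d\omega(z)\le\kappa\sup_Eu .
\end{equation}
Moreover,
\begin{equation}\label{key-mass}
\omega(E)\le\kappa\sup_E\frac um,\qquad \frac1b\int_Em\,d\omega\le\kappa\inf_E\frac um .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=G(x,\cdot)$ or $f=m$. In either case $f(y)\wedge f(z)\le\kappa G(y,z)$, so
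\begin{equation}\label{trunc}
\int_Ef(y)\wedge f(z)\,d\omega(z)\le\kappa\,u(y),\qquad y\in E .
\end{equation}
Take $f=G(x,\cdot)$, and let $y$ run through a sequence in $E$ along which $f(y)\uparrow\sup_Ef$. The integrand increases to $G(x,z)$ on $E$, and monotone convergence gives \eqref{key-max}.

Take $f=m$ and divide \eqref{trunc} by $m(y)$:
\[
\int_E1\wedge\frac{m(z)}{m(y)}\,d\omega(z)\le\kappa\,\frac{u(y)}{m(y)},\qquad y\in E .
\]
Along a sequence with $m(y)\downarrow\inf_Em$, the integrand increases to $1$ on $E$. This gives the first inequality in \eqref{key-mass}. The second holds because the integrand is always at least $m(z)/b$.
\end{proof}

\begin{lemma}\label{lem-layer}
Let $(A,\nu)$ be a measure space, and let $\varphi:A\to(0,\infty)$ be measurable with $\nu(\{\varphi\le t\})\le\kappa t$ for all $t>0$. Then
\[
\int_{\{\varphi\ge h\}}\varphi^{-q}\,d\nu\le\frac{\kappa q}{q-1}\,h^{1-q},\qquad h>0 .
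\]
\end{lemma}

\begin{proof}
The hypothesis makes $\nu$ $\sigma$-finite. Since $\varphi^{-q}=q\int_\varphi^\infty t^{-q-1}\,dt$, Tonelli's theorem shows that the left side equals
\[
q\int_h^\infty\nu(\{h\le\varphi\le t\})\,t^{-q-1}\,dt\le\kappa q\int_h^\infty t^{-q}\,dt .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-kernel}}\label{sec-kernel}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)}]
We may assume $\sigma\ne0$. Let $u$ be a Borel version of a positive solution, and let $A$ be a Borel set with $\sigma(M\setminus A)=0$ on which $0<u<\infty$ and \eqref{ineq} hold. Put $\omega=u^q\sigma$. Then $\omega(A)>0$, and Lemma \ref{lem-key} applies to every non-empty Borel set $E\subset A$.

The second inequality in \eqref{key-mass}, with $E=A$, provides a constant $c>0$ such that
\[
u\ge c\,m\quad\text{on }A .
\]

The first inequality in \eqref{key-mass} gives $\omega(A\cap\{u/m\le t\})\le\kappa t$ for all $t>0$. Hence Lemma \ref{lem-layer}, with $\nu=\omega$, $\varphi=u/m$ and $h=c$, yields
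\[
\int_Mm^q\,d\sigma=\int_A(u/m)^{-q}\,d\omega\le\frac{\kappa q}{q-1}\,c^{1-q}.
\]

Finally, fix $x\in M$ and let $\nu=G(x,\cdot)\,\omega$. By \eqref{key-max}, $\nu(A\cap\{u\le t\})\le\kappa t$ for all $t>0$. Hence Lemma \ref{lem-layer}, with $\varphi=u$ and $h=ct$, yields
\[
\int_{\{m>t\}}G(x,y)\,d\sigma(y)\le\int_{A\cap\{u\ge ct\}}u^{-q}\,d\nu\le\frac{\kappa q}{q-1}\,(ct)^{1-q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
Fix $x\in M$ and let $D=\{y:G(x,y)>\kappa m(x)\}$. The second inequality in \eqref{qm-m}, used as stated and with $x,y$ exchanged, shows that
\[
\kappa^{-1}m(x)\le m(y)\le\kappa\,m(x),\qquad y\in D .
\]
In particular $D\subset\{m>t\}$ with $t=m(x)/(2\kappa)<b$. Integrating separately over $M\setminus D$ and $D$, we obtain from (ii)
\begin{align*}
\int_MG(x,y)m^q(y)\,d\sigma(y)
&\le\kappa m(x)\int_Mm^q\,d\sigma+(\kappa m(x))^q\int_{\{m>t\}}G(x,y)\,d\sigma(y)\\
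&\lesssim m(x)+m(x)^q\,m(x)^{1-q}=2m(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)}]
If (iii) holds with constant $C$, and $\varepsilon>0$ satisfies $C\varepsilon^{q-1}\le1$, then $u=\varepsilon m$ satisfies \eqref{ineq} at every point.
\end{proof}

\section{Proofs of Theorem \ref{thm-main} and Corollary \ref{cor-mu}}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix any $o\in M$ and $r_0>0$, and write $R=R_o$. For $t\ge d(o,x_0)$ we have $V(x_0,t)\le V(o,2t)\lesssim V(o,t)$. So $R$ is finite on $(0,\infty)$, where it is locally absolutely continuous and decreases strictly to $0$. Set
\[
b=R(r_0),\qquad m(y)=R(d(o,y)\vee r_0)=R(d(o,y))\wedge b .
\]
The function $m$ is continuous and positive. By Lemma \ref{lem-green}, $G$ is quasi-metric and $m\asymp G(o,\cdot)\wedge1$. In view of Theorem \ref{thm-kernel}, it remains to identify (ii) with \eqref{cond1} and \eqref{cond2}.

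First,
\[
m^q(y)=q\int_{d(o,y)\vee r_0}^\infty R(r)^{q-1}\frac{r^{2\alpha-1}}{V(o,r)}\,dr .
\]
By Tonelli's theorem, $\int_Mm^q\,d\sigma$ is $q$ times the integral in \eqref{cond1}.

Second, $r\mapsto t=R(r)$ maps $(r_0,\infty)$ onto $(0,b)$, and $\{m>R(r)\}=B(o,r)$ for $r>r_0$. By \eqref{G-est} and Tonelli's theorem,
\[
\int_{B(o,r)}G(x,y)\,d\sigma(y)\asymp\int_0^\infty\frac{\sigma(B(x,s)\cap B(o,r))}{V(x,s)}\,s^{2\alpha-1}\,ds .
\]
Thus the second condition in (ii) is equivalent to \eqref{cond2}. Since $o$ and $r_0$ were arbitrary, and the solution constructed in Section \ref{sec-kernel} is $\varepsilon m$, all assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mu}]
We keep the notation above, with $\sigma=\mu$. It suffices to show that \eqref{cond1} implies \eqref{cond2} and is equivalent to \eqref{cond-mu}.

In the integral in \eqref{cond2}, the range $s<r$ contributes at most $r^{2\alpha}/(2\alpha)\lesssim V(o,r)R(r)$, by \eqref{R-low}. If $s\ge r$ and $B(x,s)$ meets $B(o,r)$, then $B(o,s)\subset B(x,3s)$, so $V(o,s)\lesssim V(x,s)$. Hence the range $s\ge r$ also contributes at most a constant times $V(o,r)R(r)$. Since $V(o,r)R(r)^q\le\int_Mm^q\,d\mu$ for $r>r_0$, condition \eqref{cond1} implies \eqref{cond2}.

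Next, let $r_k=2^kr_0$ and $a_k=r_k^{2\alpha}/V(o,r_k)$. By \eqref{VD}, the integrals in \eqref{cond1} and \eqref{cond-mu} are comparable, respectively, to
\[
I=\sum_{k\ge0}r_k^{2\alpha}\Big(\sum_{j\ge k}a_j\Big)^{q-1}\qquad\text{and}\qquad J=\sum_{k\ge0}r_k^{2\alpha}a_k^{q-1}.
\]
Clearly $J\le I$. Conversely, comparison with a geometric series gives $\sum_{j\ge k}a_j\lesssim\sup_{j\ge k}2^{\alpha(j-k)/(q-1)}a_j$, whence
\[
I\lesssim\sum_{k\ge0}r_k^{2\alpha}\sum_{j\ge k}2^{\alpha(j-k)}a_j^{q-1}
=\sum_{j\ge0}r_j^{2\alpha}a_j^{q-1}\sum_{k=0}^j2^{-\alpha(j-k)}\lesssim J.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cheng} H. Cheng, \emph{Volume criteria for nonexistence of positive fractional Lane--Emden supersolutions}, arXiv:2611.39714.

\bibitem{Gri} A. Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Math. USSR-Sb. \textbf{72} (1992), 47--77.

\bibitem{GSV} A. Grigor'yan, Y. Sun and I. Verbitsky, \emph{Superlinear elliptic inequalities on manifolds}, J. Funct. Anal. \textbf{278} (2020), 108444; arXiv:1810.03055.

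\bibitem{GV} A. Grigor'yan and I. Verbitsky, \emph{Pointwise estimates of solutions to nonlinear equations for nonlocal operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 721--750; arXiv:1707.09596.

\bibitem{GHHS} Q. Gu, L. Hao, X. Huang and Y. Sun, \emph{Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs}, arXiv:2604.24932.

\bibitem{GHS} Q. Gu, X. Huang and Y. Sun, \emph{Sharp criteria for nonlocal elliptic inequalities on manifolds}, arXiv:2304.02808.

\bibitem{KV} N. J. Kalton and I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3441--3497.

\bibitem{QV} S. Quinn and I. E. Verbitsky, \emph{A sublinear version of Schur's lemma and elliptic PDE}, Anal. PDE \textbf{11} (2018), 439--466.

\bibitem{SC} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992), no.~2, 27--38.

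\bibitem{U} T. Ugaheri, \emph{On the general potential and capacity}, Japan. J. Math. \textbf{20} (1950), 37--43.

\end{thebibliography}

\end{document}
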